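\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Sp}{{\mathbf S}^{n-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[Strichartz estimates for potentials of order zero]
{Strichartz estimates away from thresholds for Schr\"odinger equations
with potentials of order zero}
\author{Claude}
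\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldberg, Vega and Visciglia showed that global Strichartz estimates can fail
for repulsive potentials that are homogeneous of degree zero. We prove that
the failure is confined to the thresholds. For $n\ge2$ and a potential
asymptotic to $a(x/|x|)$, all non-endpoint Strichartz estimates hold, globally
in time and without loss, on every closed set of energies that contains no
critical value of $a$ and no eigenvalue. No smallness is required: $a$ can be
any Morse, Morse--Bott or real analytic function, and any smooth function if
$n=2$. The proof uses no dispersive estimate for large times; such an estimate
is false in general.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the free Schr\"odinger equation on $\R^n$ obey the Strichartz
estimates
\begin{equation}\label{str}
\|u\|_{L^p(\R;L^q(\R^n))}\le C\|u(0)\|_{L^2(\R^n)}
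\end{equation}
for every admissible pair, that is, whenever
\begin{equation}\label{adm}
\frac2p+\frac nq=\frac n2,\qquad 2\le p\le\infty,\qquad (n,p)\ne(2,2);
\end{equation}
see \cite{KT}. They also obey local smoothing estimates, according to which a
wave of unit speed spends a time $O(R)$ in a ball of radius $R$.

We are concerned with the validity of \eqref{str}, globally in time, for
\begin{equation}\label{CP}
i\partial_tu=Hu,\qquad u(0)=f,\qquad H=-\tfrac12\Delta+V(x).
\end{equation}
If $V$ decays at least like $|x|^{-2}$, then under suitable spectral conditions
\eqref{str} follows from smoothing estimates \cite{RS,BPST}. For repulsive
potentials local smoothing requires no decay at all \cite{BRV}. However,
Goldberg, Vega and Visciglia \cite{GVV} proved that \eqref{str} fails for all
$p<\infty$ if $V\ge0$ is homogeneous of degree $-\sigma$, $0\le\sigma<2$, and
has a nondegenerate zero on the sphere. The positive results on long range
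perturbations, obtained in \cite{BT,MMT} for metrics and in \cite{Mi,Ta} for
positive repulsive potentials, concern perturbations that vanish at infinity.
They rest on parametrices which decay at the free rate.

Here we study potentials that do not vanish at infinity. We assume that
$V\in C^\infty(\R^n)$ is real and that, for some $a\in C^\infty(\Sp)$ and
$\sigma>0$,
\begin{equation}\label{hyp}
\big|\partial^\alpha\big(V(x)-a(x/|x|)\big)\big|\le C_\alpha|x|^{-\sigma-|\alpha|},
\qquad |x|\ge1 .
\end{equation}
Scattering theory for such potentials goes back to Herbst \cite{H} and was
developed in \cite{ACH,HS,HMV1,HMV2}; see \cite{PV} for the Helmholtz equation.
Its basic feature is that waves escape along the critical directions of $a$.
If these are finite in number, the bound
$\|u(t)\|_{L^\infty}\le C|t|^{-n/2}$ is therefore false at every energy: it
would leave a mass $O(\ep^{n-1})$ in the part $|x|\le C|t|$ of the cones of
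aperture $\ep$ around them. Moreover, along a ray of speed $\nu$ in the
direction of a minimum with Hessian eigenvalue $k$, the transversal Jacobi
equation is $\ddot y=-k(\nu t)^{-2}y$. When $k>\nu^2/4$ the ray has infinitely
many conjugate points. As far as we know, no global estimate \eqref{str} with
$p<\infty$ has been proved for a potential \eqref{hyp} with nonconstant $a$,
even with an energy cutoff.

We show that \eqref{str} nevertheless holds away from a small set of energies.
The following definition describes the functions $a$ that we can treat.

\begin{definition}
Let $\Sigma$ be the set of all eigenvalues of the Hessian of $a$ at its
critical points. We call $a$ \emph{tame} if $\Sigma$ contains no interval of
the form $(0,\ep)$, or if $a$ is real analytic.
\end{definition}

Let $\T$ be the set of \emph{thresholds}, consisting of the critical values of
$a$ and the eigenvalues of $H$. It is compact and has measure zero.

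\begin{thm}\label{main}
Let $n\ge2$, let $V$ satisfy \eqref{hyp} with $a$ tame, and let $J\subset\R$ be
a closed set, not necessarily bounded, which is disjoint from $\T$. Then for
every admissible pair with $p>2$,
\begin{equation}\label{goal}
\|e^{-itH}\one_J(H)f\|_{L^p(\R;L^q(\R^n))}\le C\|f\|_{L^2(\R^n)} .
\end{equation}
If $J=[E,\infty)$ with $E$ large, \eqref{goal} holds for every smooth $a$.
\end{thm}

The critical values cannot simply be included. The next statement is a version
of the counterexample of \cite{GVV} which is localized in energy.

\begin{thm}\label{neg}
Let $V(x)=a(x/|x|)$ for large $|x|$, and let $E_0$ be the value of $a$ at a
nondegenerate local minimum. For $p<\infty$ and small $\ep>0$, the best
constant in \eqref{goal} with $J=[E_0+\ep,E_0+2\ep]$ is at least
$c\,\ep^{-(n-1)/(3np)}$.
\end{thm}

\begin{remark}
Every function with finitely many critical points is tame, and so is every
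Morse--Bott function. If $n=2$ every smooth function is tame, since
nondegenerate critical points are isolated and $\Sigma$ is then countable.
\end{remark}

\begin{remark}
If $x\cdot\nabla V\le0$, the virial theorem excludes eigenvalues. Thus, for a
smooth repulsive potential which agrees at infinity with a Morse function of
$x/|x|$, the phenomenon found in \cite{GVV} is confined to arbitrarily small
neighbourhoods of finitely many energies. Homogeneity of degree $-\sigma<0$ at
infinity corresponds to $a=0$, where the only critical value is $0$. That case
is within reach of the methods of \cite{BT,Mi}, and we claim no novelty for it.
\end{remark}

\begin{remark}
By the Christ--Kiselev lemma \cite{CK}, Theorem \ref{main} gives the retarded
inhomogeneous estimates for $e^{-itH}\one_J(H)$ and any two non-endpoint
admissible pairs. We leave open the endpoint $p=2$, the critical values that
are not covered by Theorem \ref{neg}, and bounded energies when $a$ is not
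tame.
\end{remark}

Let us describe the proof. As in Staffilani and Tataru \cite{ST}, local
smoothing gives \eqref{str} on each dyadic shell $|x|\sim2^j$. The difficulty
is to add the shells. By Jao's inverse Strichartz theorem \cite{J}, a solution
that is large on a shell correlates there with a wave packet. We prove that a
packet cannot reappear as a packet in a distant shell with the same radial
velocity: it may refocus in many directions, but not in all of them. A large
values argument of Hal\'asz--Montgomery type, like the one in \cite{Bo}, then
bounds the number of shells on which the solution is large.

The statement about packets is needed for arbitrarily long times, far beyond
the Ehrenfest time. To prove it we represent the Husimi density of the solution
as the distribution of a random curve which solves Hamilton's equations up to
a small error. This reduces the problem to an estimate for a damped oscillator.
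Husimi densities have been compared with classical transport in
\cite{AFFGP,GP}, and the representation by curves comes from Ambrosio's
superposition principle \cite{AC}.

\begin{notation}
We write $D=-i\nabla$, and $\|\cdot\|$ is the $L^2$ norm. On phase space we put
\[
r=|x|,\quad \theta=x/r,\quad \nu=\theta\cdot\xi,\quad \eta=\xi-\nu\theta,\quad
h=\tfrac12|\xi|^2+V(x).
\]
We extend $a$ to be homogeneous of degree zero, and denote by $\nabla a(\theta)$
and $K(\theta)$ the Euclidean gradient and Hessian of the extension at
$\theta\in\Sp$. At a critical point, the eigenvalues of $K(\theta)$ are $0$ and
those of the Hessian on the sphere. A small parameter $\delta$ is fixed in
Section \ref{traj}. The constants $C$, $c$ and those in $O(\cdot)$ do not depend
on $\delta$; those in $\lesssim$, $\gtrsim$ and $O_\delta(\cdot)$ may.
\end{notation}

Section \ref{prel} contains the estimates on a single shell, and Section
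\ref{traj} the analysis of approximate trajectories. The two theorems are
proved in Sections \ref{proof1} and \ref{proof2}.

\section{Preliminary Estimates}\label{prel}

We fix an admissible pair with $2<p<\infty$, so that $2<q<\infty$.

\subsection*{Reduction and local smoothing}
Let $\Phi$ be smooth and equal to $\frac12r^2(1-\gamma a)$ for $r\ge1$, with
$\gamma>0$ small, and let $A=\frac12(\nabla\Phi\cdot D+D\cdot\nabla\Phi)$. The
first two commutators of $H$ with $A$ are $H$-bounded. At bounded energies,
\[
i[H,A]\ge\tfrac12|D|^2+\tfrac\gamma2|\nabla a(\theta)|^2
\]
modulo a compact operator, to which the decaying part of $V$ contributes. This
yields the Mourre estimate at every energy that is not a critical value of $a$
\cite[Appendix C]{ACH}; see also \cite{Mk}. Hence eigenvalues accumulate only at
critical values \cite{Mo}. The commutator with the generator of dilations is
$2H+O(1)$, so there are no large eigenvalues and $\T$ is compact.

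Since $V$ is bounded, the Littlewood--Paley inequality associated with $H+C$
holds in $L^q$; see \cite[Section 2.3]{Mi}. After rescaling the dyadic pieces of
high energy, it is enough to prove
\begin{equation}\label{red}
\|u\|_{L^p(\R;L^q)}\lesssim\|f\|,\qquad u=e^{-itH}\psi(H)f,
\end{equation}
for real $\psi\in C_c^\infty$ in the following two cases.
\begin{itemize}
\item[(L)] $V$ is fixed, $a$ is tame, and $\supp\psi$ is disjoint from $\T$.
\item[(H)] $V$ is replaced by $\lambda^{-2}V(x/\lambda)$ with
$\lambda\ge\lambda_0$, $\supp\psi\subset(0,\infty)$, and the bound is to be
uniform in $\lambda$. In this case we discard the original $a$ and set $a=0$.
\end{itemize}
Put $J_0=\supp\psi$ and $W=V-a$. In both cases $J_0$ contains no critical value
of $a$, and
\begin{equation}\label{sym}
|\partial^\alpha V(x)|\le C_\alpha\langle x\rangle^{-|\alpha|}.
\end{equation}
Given $\delta>0$, we can also arrange that
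\begin{equation}\label{small}
\sup_{r\ge R_*}\big(|W|+r|\nabla W|+r^2|\nabla^2W|\big)
+\sum_{2^j\ge R_*}\ \sup_{2^j\le r\le2^{j+1}}r|\partial_rW|\le\delta .
\end{equation}
In case (L) we take $R_*$ large. In case (H) we take $R_*=1$ and $\lambda_0$
large; here
$r|\partial_rW|\le C\lambda^{-2}\min\{r/\lambda,(r/\lambda)^{-\sigma}\}$.

Jensen and Perry \cite{JP} proved that a Mourre estimate with two $H$-bounded
commutators implies the Agmon--H\"ormander resolvent bound away from
eigenvalues. In particular
\[
\|\one_{r\le R}(H-z)^{-1}\one_{r\le R}\|\le CR,\qquad
R\ge1,\quad\operatorname{Re}z\in J_0,\quad\operatorname{Im}z\neq0 .
\]
In case (H) the constant is uniform, because the commutator with the generator
of dilations is $2H+O(\lambda^{-2})$. Kato's smoothing theorem \cite{Ka} and
local elliptic regularity now give
\begin{equation}\label{LS}
\sup_{R\ge1}\frac1R\int_\R\int_{r\le R}\big(|u|^2+|\nabla u|^2\big)\,dx\,dt
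\le C\|f\|^2 .
\end{equation}

\subsection*{Cells}
Choose a smooth partition of unity $\{\chi\}$ on $\R^n$ as follows. One member
is supported in $r\le2$, and we assign to it the radius $R=1$. Every other
member is supported in a ball $B(x_\chi,\delta R)$ with $R=|x_\chi|\ge1$, and
satisfies $|\partial^\alpha\chi|\lesssim R^{-|\alpha|}$. The members with
$2^j\le R<2^{j+1}$ form the $j$-th \emph{shell}, and there are $O_\delta(1)$ of
them. For each $\chi$ we tile the time axis by intervals $I$ of length
$\delta R$.

For each radius $R$, let $V_R$ be a potential with
$|\partial^\alpha V_R|\le C_\alpha R^{-|\alpha|}$ that equals $V$ for
$r\ge R/4$. For the central member take $V_R=V$. Let $U_R(t)$ be the
propagator of $H_R=-\frac12\Delta+V_R$. By Fujiwara's dispersive estimate
\cite{F} and scaling, $U_R$ satisfies the Strichartz estimates for
$|t|\le\delta R$, uniformly in $R$.

\begin{lem}\label{shell}
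For every $j\ge0$,
\[
\sum_{\chi\text{ in shell }j}\ \sum_I\|\chi u\|_{L^p(I;L^q)}^2\lesssim\|f\|^2 .
\]
\end{lem}

\begin{proof}
We have $(i\partial_t-H_R)(\chi u)=\frac12[\Delta,\chi]u$. Apply Duhamel's
formula from a time $s\in I$ and average over $s$. This gives
\[
\|\chi u\|_{L^p(I;L^q)}\lesssim
R^{-1/2}\big\||u|+|\nabla u|\big\|_{L^2(I\times\supp\chi)} .
\]
Now square, sum, and use \eqref{LS}.
\end{proof}

Take also a smooth partition of unity $\{m(\xi)\}$ subordinate to a lattice of
balls $B(\xi_m,\delta)$. A \emph{cell} is a triple $Q=(I,\chi,m)$, with $\chi$
not central, such that the support of $\chi(x)m(\xi)$ meets $h^{-1}(J_0)$.
There are $O_\delta(1)$ cells for each $(I,\chi)$. We write
$(x_Q,\xi_Q)=(x_\chi,\xi_m)$, $R_Q=|x_Q|$, $\nu_Q=\nu(x_Q,\xi_Q)$, and
\[
\B_Q(k)=\{|x-x_Q|\le k\delta R_Q,\ |\xi-\xi_Q|\le k\delta\},\qquad
T_Qg=\one_I(t)\,m(D)\,\chi\,e^{-itH}g .
\]
By \eqref{sym}, the semiclassical calculus with parameter $1/R$ applies near
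$\supp\chi$. In particular $\chi\psi(H)$ is the quantization of $\chi\psi(h)$ up
to $O_\delta(R^{-1})$, as an operator from $L^2$ to any Sobolev space; see
\cite[Chapter 14]{Z} or \cite[Section 2.4]{Mi}. Since $|I|^{1/p}\le R^{1/2}$,
it follows that
\begin{equation}\label{ell}
\|\chi u\|_{L^p(I;L^q)}\le\sum_{Q=(I,\chi,m)}\|T_Q\psi(H)f\|_{L^pL^q}
+O_\delta(R^{-1/2})\|f\| .
\end{equation}

\subsection*{Packets}
Let $C_1$ be a large constant, independent of $\delta$, to be fixed in the next
proof. A \emph{packet in $Q$} of scale $\tau\in[1,R_Q]$ and centre
$(x_0,\xi_0)\in\B_Q(C_1)$ is a function $\phi$ with
$\supp\hat\phi\subset\{|\xi-\xi_Q|\le C_1\delta\}$ and
\begin{equation}\label{packet}
\|\phi\|+\tau^{-1/2}\|(x-x_0)\phi\|+\tau^{1/2}\|(D-\xi_0)\phi\|\le1 .
\end{equation}

We use the following theorem of Jao \cite[Section 1.1]{J}. Let $w$ solve the
Schr\"odinger equation with a real potential whose derivatives of order at
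least two are bounded, and let $\|w(0)\|\le1$. Then
\begin{equation}\label{jao}
\|w\|_{L^{2(n+2)/n}([-1,1]\times\R^n)}\le C\sup|\langle w(t),G\rangle|^\vartheta,
\qquad G=\tau^{-n/4}e^{i\xi_1\cdot x}e^{-|x-x_1|^2/2\tau} .
\end{equation}
The supremum is over $|t|\le1$, $0<\tau\le1$ and $x_1,\xi_1\in\R^n$. The
constants $C$ and $\vartheta>0$ depend only on $n$ and on finitely many of the
derivative bounds. By interpolation with other Strichartz estimates,
\eqref{jao} holds for the norm $L^pL^q$, with another $\vartheta\in(0,1)$.

\begin{lem}\label{inverse}
If $R=R_Q$ is large and $\|g\|\le1$, then
\[
\|T_Qg\|_{L^pL^q}\lesssim
\Big(\sup_{t,\phi}|\langle e^{-itH}g,\phi\rangle|+R^{-1/2}\Big)^\vartheta ,
\]
where $t\in\R$ and $\phi$ ranges over the packets in $Q$.
\end{lem}

\begin{proof}
We may assume that $I$ is centred at $0$. Let $b_0(x,\xi)$ be a cutoff, smooth
in the variables $(x/R,\xi)$, that equals $1$ on $\B_Q(k)$ and is supported in
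$\B_Q(k+1)$. Let $b_t$ be its transport by the Hamilton flow of $h$. We can fix
$k$, and then $C_1$, so that for $|t|\le\delta R$ the function $b_t$ equals $1$
on $\B_Q(2)$ and is supported in $\B_Q(C_1-1)$.

Put $B(t)=b_t(x,D)$ and $w(t)=B(t)e^{-itH}g$. The symbolic calculus gives, as
operators on $L^2$,
\[
i\partial_tB-[H_R,B]=O_\delta(R^{-2}),\qquad B(V-V_R)=O_\delta(R^{-2}),
\]
and $m(D)\chi(1-B)=O_\delta(R^{-1})$. Hence
$w(t)=U_R(t)w(0)+O_\delta(R^{-1})$ in $L^2$ for $|t|\le\delta R$. By Bernstein's
inequality,
\[
\|T_Qg\|_{L^pL^q}\lesssim\|U_R(t)w(0)\|_{L^p(I;L^q)}+R^{-1/2}.
\]
Rescale time by $\delta R$ and space by $(\delta R)^{1/2}$. The rescaled $V_R$
has uniformly bounded derivatives of order at least two, so \eqref{jao}
applies. It involves the times $|t|\le\delta R$ and Gaussians with
$\tau\le\delta R$, for which
\[
\langle U_R(t)w(0),G\rangle=\langle e^{-itH}g,\phi\rangle+O_\delta(R^{-1}),
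\qquad \phi=B(t)^*G .
\]
If $|x_1-x_Q|>C_1\delta R$, then $\|\phi\|\lesssim R^{-1/2}$. Otherwise let
$x_0=x_1$, and let $\xi_0$ be the point of the ball $|\xi-\xi_Q|\le C_1\delta$
nearest to $\xi_1$. This ball contains $\supp\hat\phi$, and
$|\xi-\xi_0|\le|\xi-\xi_1|$ on it. Since $[x,B^*]=O_\delta(1)$ and
$[D,B^*]=O_\delta(R^{-1})$, a fixed multiple of $\phi$ is a packet of scale
$\max\{\tau,1\}$.
\end{proof}

\section{Approximate Trajectories}\label{traj}

For $t>0$ let $g_t(y)=(\pi t)^{-n/4}e^{-|y|^2/2t}$ and
\[
F_t\phi(x,\xi)=(2\pi)^{-n/2}\int e^{-i\xi\cdot y}g_t(y-x)\phi(y)\,dy .
\]
This is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$, and $|F_t\phi|^2$ is
the Husimi density of $\phi$ with a window of width $\sqrt t$. For an
absolutely continuous curve $(x(t),\xi(t))$ we define its \emph{defect} by
\[
e(t)=t^{-1}|\dot x-\xi|+|\dot\xi+\nabla V(x)| .
\]

\begin{lem}\label{husimi}
Let $1\le t_0<t_1$, $\|\phi\|\le1$ and $v(t)=e^{-i(t-t_0)H}\phi$. There is a
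measure $P$ on absolutely continuous curves defined on $[t_0,t_1]$ whose
marginal at each time $t$ is $|F_tv(t)|^2dx\,d\xi$, and such that for every
$c>0$
\begin{equation}\label{noise}
\int e(t)\,\one_{\{|x(t)|\ge ct\}}\,dP\le C_c\,t^{-3/2}\quad\text{for a.e. }t .
\end{equation}
\end{lem}

\begin{proof}
The density $\varrho=|F_tv(t)|^2$ is the convolution of the Wigner function of
$v(t)$ with $\Gamma_t=\pi^{-n}e^{-|x|^2/t-t|\xi|^2}$. We have
\[
\partial_t\Gamma=\tfrac14\Delta_x\Gamma-\tfrac1{4t^2}\Delta_\xi\Gamma,\qquad
\xi\Gamma=-\tfrac1{2t}\nabla_\xi\Gamma .
\]
For the potential term write $V(y)-V(y')=(y-y')\cdot\mathcal V(y,y')$, where
$\mathcal V(y,y')$ is the average of $\nabla V$ on the segment $[y',y]$. We
obtain
\begin{equation}\label{cont}
\partial_t\varrho+\operatorname{div}_x(\xi\varrho+j_1)
+\operatorname{div}_\xi(-\nabla V\varrho+j_2-j_3)=0,
\end{equation}
where $j_1=\frac1{2t}\nabla_\xi\varrho-\frac14\nabla_x\varrho$,
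$j_2=\frac1{4t^2}\nabla_\xi\varrho$, and
\[
j_3=(2\pi)^{-n}\iint e^{-i\xi\cdot(y-y')}\big(\mathcal V(y,y')-\nabla V(x)\big)
g_t(y-x)g_t(y'-x)v(y)\overline{v(y')}\,dy\,dy' .
\]
By Cauchy--Schwarz, $\|\nabla_x\varrho\|_{L^1}\le Ct^{-1/2}$ and
$\|\nabla_\xi\varrho\|_{L^1}\le Ct^{1/2}$. Thus
$t^{-1}\|j_1\|_{L^1}+\|j_2\|_{L^1}\le Ct^{-3/2}$.

To estimate $j_3$ put $v_x(y)=(\pi t)^{-n/4}e^{-|y-x|^2/4t}v(y)$ and
\[
M_x(Y,Y')=\big(\mathcal V(x+\sqrt tY,x+\sqrt tY')-\nabla V(x)\big)
e^{-(|Y|^2+|Y'|^2)/4}.
\]
Write $M_x$ as a Fourier integral. Each plane wave contributes to $j_3$ a
product of two translates of $\hat v_x$ and its conjugate. Hence
\[
\int|j_3(x,\xi)|\,d\xi\le C\|\widehat{M_x}\|_{L^1}\|v_x\|^2
\le C\|M_x\|_{H^{n+1}(\R^{2n})}\|v_x\|^2,\qquad \int\|v_x\|^2dx\le C .
\]
By \eqref{sym}, $\|M_x\|_{H^{n+1}}\le Ct^{(n+1)/2}$ for all $x$. If $|x|\ge ct$,
then on $|Y|,|Y'|\le c\sqrt t/2$ the first factor of $M_x$ and its derivatives
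are $O(t^{-3/2}(1+|Y|+|Y'|))$. Elsewhere the Gaussian absorbs every power of
$t$. So $\|M_x\|_{H^{n+1}}\le C_ct^{-3/2}$ for these $x$.

We may assume $\phi\ne0$. Then $\varrho>0$ almost everywhere, because $F_tv$ is
real analytic. Thus \eqref{cont} is the continuity equation for the vector
field
\[
X=\big(\xi+j_1/\varrho,\ -\nabla V+(j_2-j_3)/\varrho\big),
\]
and $(1+|x|+|\xi|)^{-1}|X|\varrho$ is integrable on $[t_0,t_1]\times\R^{2n}$.
Under this condition the superposition principle \cite[Theorem 3.4]{AC}
provides a measure on integral curves of $X$ with marginals $\varrho$. On these
curves $e=(t^{-1}|j_1|+|j_2-j_3|)/\varrho$, and \eqref{noise} follows.
\end{proof}

The rest of this section is deterministic. We fix a cell $Q$ with $R=R_Q$ large
in terms of $\delta$, and a number $\nu_0\ge0$ with $|\nu_Q-\nu_0|\le\delta$.
Let $c_0\in(0,1)$ be a small constant, chosen in the next lemma before
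$\delta$. Put $t_0=R/\max\{\nu_0,c_0\}$, which is comparable to $R$, and let
$t_1>t_0$. For a curve on $[t_0,t_1]$ set
\[
\N=\int_{t_0}^{t_1}(t/t_0)^{1/4}\,e(t)\,\one_{\{r(t)\ge c_0t/8\}}\,dt .
\]
The curve is \emph{good} if it starts in $\B_Q(2C_1)$ and $\N\le\delta$. It is
\emph{radial} if it is good, $t_1\ge2(t_0+R)$, and
$\nu(t_1)\le\nu_0+C_2\delta$. Here $C_2$ is fixed so that
$|\nu-\nu_{Q'}|\le(C_2-1)\delta$ on $\B_{Q'}(2C_1)$ for every cell $Q'$.

\begin{lem}\label{escape}
There is $c_0>0$ such that, for small $\delta$, every good curve satisfies
$c_0t/5\le r\le Ct$ and $|\xi|\le C$. If a radial curve exists, then
$\nu_0\ge c_0$. Along every radial curve,
\begin{equation}\label{rad}
|\xi-x/t|+|r/t-\nu_0|+|\eta|+|\nabla a(\theta)|\le C\delta^{1/3}.
\end{equation}
\end{lem}

\begin{proof}
Let $v_*$ be a bound for $|\xi|$ on the set where $\dist(h,J_0)\le1$ and
$|W|\le1$. We work on the maximal initial interval on which $r\ge c_0t/8$ and
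$|\xi|\le v_*+1$. There
\begin{equation}\label{ode}
\begin{gathered}
\dot h=O(e),\qquad \dot r=\nu+O(te),\qquad
\dot\nu=\frac{|\eta|^2}r-\partial_rW+O(e),\\
\dot\theta=\frac\eta r+O(e),\qquad
\dot\eta=-\frac{\nu\eta+\nabla a(\theta)+|\eta|^2\theta}r+O(e+|\nabla W|).
\end{gathered}
\end{equation}
The constants in $O(\cdot)$ may depend on $c_0$. Hence
$\dist(h,J_0)=O(\delta)$, $|\xi|\le v_*$ and $r\le Ct$. By \eqref{small},
$\int|\partial_rW|\,dt=O(\delta)$, so for $t'<t''$
\begin{equation}\label{mono}
\nu(t'')-\nu(t')=\int_{t'}^{t''}\frac{|\eta|^2}r\,dt+O(\delta).
\end{equation}
In particular $\nu\ge\nu_0-C\delta$. It follows that $R/2\le r\le(v_*+2)R$, and
so $r\ge c_0t/4$, for $t\le t_0+R$.

Consider an interval of length $\ell$ on which $1/k\le r/\ell\le k$, and
suppose that $\int|\eta|^2r^{-1}dt\le\ep\le1$ over it. We claim that on this
interval
\begin{equation}\label{near}
|\eta|+|\nabla a(\theta)|\le C_k\,\ep^{1/3}+O(\delta),
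\end{equation}
with $C_k$ independent of $c_0$. By \eqref{ode}, $\eta$ is Lipschitz with
constant $C_k/\ell$, up to an additive error $O(\delta)$. This gives the bound
for $\eta$. The oscillation of $\theta$ then obeys the same bound. Integrating
the equation for $\eta$ over the interval gives the bound for $\nabla a$.

Suppose that $\nu(t_0+R)<3c_0$. By \eqref{mono} and \eqref{near}, once $\delta$
is small in terms of $c_0$, we have on $[t_0,t_0+R]$
\[
|\nabla a(\theta)|+\dist(a(\theta),J_0)\le C'c_0^{1/3},
\]
with $C'$ independent of $c_0$. Since $J_0$ contains no critical value, this is
impossible for small $c_0$, which we now fix. Thus $\nu\ge2c_0$ for
$t\ge t_0+R$. For these times
\[
r\ge R/2+2c_0(t-t_0-R)-C\delta t\ge c_0t/5 .
\]
The maximal interval is therefore all of $[t_0,t_1]$.

For a radial curve, $2c_0\le\nu(t_1)\le\nu_0+C_2\delta$, so $\nu_0\ge c_0$ and
$R=\nu_0t_0$. By \eqref{mono}, $\nu=\nu_0+O(\delta)$ throughout and
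$\int|\eta|^2r^{-1}dt=O(\delta)$. Hence $r=\nu_0t+O(\delta t)$. Applying
\eqref{near} on the intervals $[t,2t]\subset[t_0,t_1]$ we obtain \eqref{rad}.
\end{proof}

Tameness is used only in the next lemma.

\begin{lem}\label{gap}
For small $\delta$ there is a number $k\in[c,c_0^2/8]$, which may depend on $Q$,
such that $|(K(\theta(t))-k)^{-1}|\le C$ along all radial curves.
\end{lem}

\begin{proof}
The set $\Sigma$ is compact. If it contains no interval $(0,\ep)$, choose
$k\in(0,c_0^2/8]\setminus\Sigma$. By \eqref{rad}, $\theta(t)$ stays as close as
we wish to the critical set, and the claim follows. This covers case (H).

In the remaining case $a$ is analytic and we are in case (L). Choose
$k\in[c_0^2/16,c_0^2/8]$ at distance at least $c_0^2/(64n)$ from the eigenvalues
of $K(x_Q/R)$. It suffices to show that the length of the path $\theta(t)$ tends
to zero with $\delta$.

There are finitely many critical values, so $\theta(t)$ stays near the critical
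points with one value $a_*$. There the {\L}ojasiewicz inequality \cite{L} gives
$|a-a_*|^\kappa\le C|\nabla a|$ for some $\kappa\in[\frac12,1)$. Let
$\sigma'=\min\{\sigma,\frac14\}$ and $e_*=e+|\nabla W|$. For large $R$ we have
$\int_t^{t_1}e_*\le C\delta(t_0/t)^{\sigma'}$. Set
\begin{gather*}
\LL=a(\theta)-a_*+\tfrac12|\eta|^2+\beta\,\eta\cdot\nabla a(\theta)
+C_3\int_t^{t_1}e_*+\delta(t_0/t)^{\sigma'},\\
\Xi^2=|\eta|^2+|\nabla a(\theta)|^2+\delta(t_0/t)^{\sigma'} .
\end{gather*}
For $\beta$ small and $C_3$ large, \eqref{ode} and $\nu\ge c_0/2$ give
$t\dot\LL\le-c\,\Xi^2$. Also $|\LL|^\kappa\le C\Xi\le C\delta^{1/3}$. As $\LL$
is strictly decreasing,
\[
\int\Xi\,\frac{dt}t\le C\int|\LL|^{-\kappa}|\dot\LL|\,dt
\le C\sup|\LL|^{1-\kappa}\le C\delta^{(1-\kappa)/(3\kappa)} .
\]
Since $|\dot\theta|\le C(\Xi/t+e)$, the proof is complete.
\end{proof}

The following lemma says that radial curves which start close together and
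arrive at the same point must arrive with momenta that are much closer still.

\begin{lem}\label{pair}
There is $\rho\in(0,\frac14]$ such that, for small $\delta$, any two radial
curves $(x,\xi)$ and $(\tilde x,\tilde\xi)$ satisfy
\begin{multline*}
|\xi(t_1)-\tilde\xi(t_1)|\le C\,\frac{|x(t_1)-\tilde x(t_1)|}{t_1}\\
+C\Big(\frac{t_0}{t_1}\Big)^{\rho}
\Big(\frac{|x(t_0)-\tilde x(t_0)|}{t_0}+|\xi(t_0)-\tilde\xi(t_0)|
+\N+\tilde\N\Big).
\end{multline*}
\end{lem}

\begin{proof}
Define $\mu\in(\frac12,1)$ by $\mu(1-\mu)=k/\nu_0^2$, with $k$ from Lemma
\ref{gap}. Since $c\le k/\nu_0^2\le\frac18$, we have $\rho\le1-\mu\le\frac14$
for a fixed $\rho>0$. Put $d=x-\tilde x$ and
\[
w=t^{-\mu}d,\qquad z=t^{1-\mu}(\xi-\tilde\xi)-\mu w,\qquad Y=(w,z),\qquad
A=\nu_0^{-2}\big(K(\theta)-k\big).
\]
The matrix $A$ is symmetric, and $A$ and $A^{-1}$ are bounded.

Let $\ep_0$ be a small constant, and take $\delta^{1/3}\le\ep_0^2$. If
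$|d(t_1)|\ge\ep_0t_1$ there is nothing to prove. Otherwise let $t_*\ge t_0$ be
the smallest time such that $|d|<\ep_0t$ on $(t_*,t_1]$. On $[t_*,t_1]$, Taylor's
formula, \eqref{small} and \eqref{rad} give
\begin{equation}\label{taylor}
t^2\big(\nabla V(x)-\nabla V(\tilde x)\big)=\nu_0^{-2}K(\theta)d+O(\ep_0|d|).
\end{equation}
Denote by a prime the derivative in $s=\log t$, and let
$\mathfrak e=t^{2-\mu}(e+\tilde e)$. Then
\begin{equation}\label{osc}
w'=z+O(\mathfrak e),\qquad
z'=-(2\mu-1)z-Aw+O(\ep_0|w|+\mathfrak e).
\end{equation}
This is an oscillator with positive damping and nondegenerate, possibly
indefinite, stiffness. Consider
\[
\E=\tfrac12|z|^2+\tfrac12Aw\cdot w+\beta Aw\cdot z .
\]
If $A$ is frozen and the errors in \eqref{osc} are dropped, the derivative of
$\E$ is
\[
-(2\mu-1)|z|^2+\beta Az\cdot z-\beta(2\mu-1)Aw\cdot z-\beta|Aw|^2 .
\]
For a small fixed $\beta>0$ this is at most $-c|Y|^2$. By \eqref{ode} and
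\eqref{rad}, $|A'|\le C(\delta^{1/3}+te)$. Hence, for small $\ep_0$,
\[
\E'\le-c|Y|^2+Cte\,|Y|^2+C\mathfrak e|Y| .
\]
Let $M=\sup_{[t_*,t_1]}|Y|$ and $\mathcal F=\int\mathfrak e\,ds$. Note that
$\mathcal F\le t_0^{1-\mu}(\N+\tilde\N)$ and $\int te\,ds\le\delta$. Integrate,
and use $\E\ge\frac14|z|^2-C|w|^2$ at the time $t_1$. We get
\[
|Y(t_1)|^2+\int|Y|^2ds\le
C\big(|w(t_1)|^2+\max\{\E(t_*),0\}+\delta M^2+M\mathcal F\big).
\]
On the other hand, \eqref{osc} gives
$M^2\le|Y(t_1)|^2+C\int|Y|^2ds+CM\mathcal F$. For small $\delta$ we conclude
that
\begin{equation}\label{M}
M\le C\big(|w(t_1)|+\max\{\E(t_*),0\}^{1/2}+\mathcal F\big).
\end{equation}

If $t_*=t_0$, then $\E(t_*)\le C|Y(t_0)|^2$. If $t_*>t_0$, then
$|d(t_*)|=\ep_0t_*$, and we claim that $\E(t_*)\le0$. Indeed, by \eqref{rad},
$\xi-\tilde\xi=d/t+O(\ep_0^2)$, so that $z=(1-\mu)w+O(\ep_0|w|)$ at $t_*$. By
\eqref{rad} and \eqref{small}, the left side of \eqref{taylor} is
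$O(\ep_0^2t)=O(\ep_0|d|)$ at $t_*$. Therefore
$Aw=-\mu(1-\mu)w+O(\ep_0|w|)$, and
\[
\E(t_*)\le\Big(-\tfrac12(1-\mu)(2\mu-1)+C\ep_0\Big)|w|^2\le0 .
\]
In both cases \eqref{M} gives $M\le C(|w(t_1)|+|Y(t_0)|+\mathcal F)$. Since
$|\xi(t_1)-\tilde\xi(t_1)|\le Ct_1^{\mu-1}M$, the lemma follows.
\end{proof}

From now on $\delta$ is fixed, so small that Lemmas \ref{escape}--\ref{pair}
hold and $C_2\delta\le c_0/4$.

\section{Proof of Theorem \ref{main}}\label{proof1}

We first show that a packet cannot reappear in a distant shell with the same
radial velocity.

\begin{prop}\label{overlap}
Let $Q,Q'$ be cells with radii $R,R'$, and suppose that
$|\nu_Q-\nu_0|\le\delta$ and $|\nu_{Q'}-\nu_0|\le\delta$ for some
$\nu_0\in\R$. Let $L\ge1$, and assume that $R,R'\ge L$ and
$\max\{R/R',R'/R\}\ge L$. Then for all packets $\phi$ in $Q$ and $\phi'$ in
$Q'$,
\[
\sup_{T\in\R}|\langle e^{-iTH}\phi,\phi'\rangle|\lesssim L^{-\rho/8}.
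\]
\end{prop}

\begin{proof}
We may assume that $L$ is large. Complex conjugation of both packets reverses
the signs of $T$ and $\nu_0$, while exchanging them reverses the sign of $T$
only. So we may assume that $\nu_0\ge0$ and, by continuity, that $T>0$. Let
$\tau,(x_0,\xi_0)$ and $\tau',(x_0',\xi_0')$ be the scales and centres of the
packets. Put $\Lambda=L^{\rho/4}$. Take $t_0$ as in Section \ref{traj}, and let
$t_1=t_0+T$. Let $v$ and $P$ be given by Lemma \ref{husimi}.

\smallskip
\noindent\emph{Step 1: typical curves.}
The $x$-marginal of $|F_t\phi|^2$ is $|\phi|^2$ convolved with a Gaussian of
width $t^{1/2}$. Its $\xi$-marginal is $|\hat\phi|^2$ convolved with a Gaussian
of width $t^{-1/2}$. By \eqref{noise}, $\int\N\,dP\lesssim R^{-1/2}$. Since
$\tau\le R$ and $t_0$ is comparable to $R$, \eqref{packet} shows that
\[
Z=\frac{|x(t_0)-x_0|}{t_0}+|\xi(t_0)-\xi_0|+\N
\quad\text{satisfies}\quad\int Z\,dP\lesssim\tau^{-1/2}.
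\]
In view of the support of $\hat\phi$, the curves that are not good have measure
$\lesssim R^{-1/2}$. Call a curve \emph{typical} if it is good and
$Z\le\Lambda\tau^{-1/2}$. The other curves have measure $\lesssim\Lambda^{-1}$.

Similarly, $|F_{t_1}\phi'|^2$ has mass $\lesssim\Lambda^{-1}$ outside
\[
S=\big\{|x-x_0'|\le\Lambda(t_1+R')^{1/2},\ |\xi-\xi_{Q'}|\le2C_1\delta\big\}.
\]
Let $\Omega$ be a Borel set containing all endpoints in $S$ of typical curves.
Then $|F_{t_1}v(t_1)|^2$ has mass $\lesssim\Lambda^{-1}$ in
$S\setminus\Omega$. As $F_{t_1}$ is an isometry, Cauchy--Schwarz gives
\begin{equation}\label{split}
|\langle e^{-iTH}\phi,\phi'\rangle|
=|\langle F_{t_1}v(t_1),F_{t_1}\phi'\rangle|
\lesssim\Lambda^{-1/2}+\|F_{t_1}\phi'\|_{L^2(\Omega)} .
\end{equation}
If no typical curve ends in $S$, we take $\Omega=\emptyset$ and are done.

Suppose that some typical curve ends in $S$. By Lemma \ref{escape}, $r(t_1)$ is
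comparable to $t_1$. Since $t_1,R'\ge cL\gg\Lambda^2$, it follows that $t_1$ is
comparable to $R'$. In particular $R'\ge cR$. So our assumption gives
$R'\ge LR$, and $t_1/t_0\ge cL$. Moreover $S\subset\B_{Q'}(2C_1)$. Hence every
typical curve that ends in $S$ is radial, and $\nu_0\ge c_0$.

\smallskip
\noindent\emph{Step 2: the case $\tau'\le\Lambda^4\tau$.}
By Lemma \ref{pair}, the final momenta of these curves lie in a ball of radius
\[
\lesssim\Lambda\big((R')^{-1/2}+L^{-\rho}\tau^{-1/2}\big)
\lesssim\Lambda^{-3}\tau^{-1/2}.
\]
Let $\Omega$ be the product of $\R^n_x$ with this ball. By the one dimensional
Sobolev inequality and \eqref{packet}, the marginal density of $|\hat\phi'|^2$
in the first coordinate is at most $C(\tau')^{1/2}$. Convolution with a Gaussian
preserves this bound. Therefore
\[
\|F_{t_1}\phi'\|_{L^2(\Omega)}^2\lesssim\Lambda^{-3}(\tau'/\tau)^{1/2}
\le\Lambda^{-1},
\]
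and \eqref{split} gives the result.

\smallskip
\noindent\emph{Step 3: the case $\tau'>\Lambda^4\tau$.}
Now $\phi'$ is more concentrated in energy than $\phi$ can be. Let
$E=h(x_0',\xi_0')$ and $g=e^{iTH}\phi'$. By \eqref{sym},
$|V(x)-V(x_0')|\le C|x-x_0'|/R'$ for all $x$. Hence
\[
\|(H-E)g\|=\|(H-E)\phi'\|\lesssim(\tau')^{-1/2}.
\]
Let $\theta_0=x_Q/R$. Let $\chi_1$ be a cutoff to $B(x_Q,R/2)$, smooth in $x/R$
and equal to $1$ on $B(x_Q,R/4)$. Since $\nu_0\ge c_0$, there is
$m_1\in C_c^\infty$, equal to $1$ on $\supp\hat\phi$, that is supported in
$\xi\cdot\theta_0\ge c_0/2$. Put $g_1=m_1(D)\chi_1g$. The commutators
$[V,m_1(D)]\chi_1$ and $m_1(D)[\Delta,\chi_1]$ are $O_\delta(R^{-1})$, so
\[
\|(H-E)g_1\|\lesssim(\tau')^{-1/2}+R^{-1},\qquad
\langle g,\phi\rangle=\langle g_1,\phi\rangle+O(R^{-1/2}).
\]
Choose a real Schwartz function $\omega$ with $\omega\ge1$ on $[-1,1]$ and
$\supp\hat\omega\subset[-c_0/4,c_0/4]$. Let $\Theta$ be a primitive of
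$\omega^2$. Put $\ell=\Lambda\tau^{1/2}$, $y=(x-x_0)\cdot\theta_0/\ell$ and
$g_2=\omega(y)g_1$. The Fourier transform of $g_2$ is supported in
$\xi\cdot\theta_0\ge c_0/4$. Thus
\[
\frac{c_0}{4\ell}\|g_2\|^2\le\frac1\ell\langle\theta_0\cdot Dg_2,g_2\rangle
=\langle i[H-E,\Theta(y)]g_1,g_1\rangle\lesssim\|(H-E)g_1\| .
\]
It follows that
$\|g_2\|^2\lesssim\Lambda^{-1}+\Lambda R^{-1/2}\lesssim\Lambda^{-1}$. Finally,
by \eqref{packet},
\[
|\langle g_1,\phi\rangle|\lesssim\|g_2\|+\|\one_{|y|>1}\phi\|
\lesssim\Lambda^{-1/2}. \qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
We have to prove \eqref{red}. First we claim that, under the assumptions of
Proposition \ref{overlap} and for large $L$,
\begin{equation}\label{TT}
\|T_Q\psi(H)^2T_{Q'}^*\|_{L^{p'}L^{q'}\to L^pL^q}\lesssim L^{-\rho_1},
\qquad\rho_1=\rho\vartheta^2/8 .
\end{equation}
The operator $\psi(H)^2$ is an integral of the operators $e^{-iTH}$ against an
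$L^1$ function of $T$. So Proposition \ref{overlap} remains true with
$\psi(H)^2$ inserted. By Lemma \ref{inverse} for the cell $Q'$,
\[
\|T_{Q'}\psi(H)^2e^{itH}\phi\|_{L^pL^q}\lesssim L^{-\rho\vartheta/8}
\]
for all $t$ and all packets $\phi$ in $Q$. Let $G$ have norm one in
$L^{p'}L^{q'}$, and put $g=\psi(H)^2T_{Q'}^*G$. Then $\|g\|\lesssim1$, and by
duality $|\langle e^{-itH}g,\phi\rangle|\lesssim L^{-\rho\vartheta/8}$. Lemma
\ref{inverse} for the cell $Q$ now gives \eqref{TT}.

Next let $\|f\|=1$. We claim that for $0<\ep<\frac12$
\begin{equation}\label{count}
\#\big\{(I,\chi):\|\chi u\|_{L^p(I;L^q)}>\ep\big\}\lesssim\ep^{-2}\log(1/\ep).
\end{equation}
Take $L=(C_4/\ep)^{2/\rho_1}$, where $C_4$ is large in terms of $\delta$. By Lemma
\ref{shell}, each shell contains $\lesssim\ep^{-2}$ of the pairs in
\eqref{count}. This disposes of the pairs with $R<L$. By \eqref{ell}, each of
the remaining pairs belongs to a cell with
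\[
R_Q\ge L,\qquad\|T_Q\psi(H)f\|_{L^pL^q}\gtrsim\ep .
\]
Sort these cells according to a point $\nu_0\in\delta\mathbf Z$ nearest to
$\nu_Q$, and according to their shell index modulo $\lceil\log_2L\rceil+1$.
There are $\lesssim\log(1/\ep)$ classes. Two cells of one class either lie in
the same shell or satisfy \eqref{TT}.

Take $N$ cells from one class, of which $N_j$ lie in shell $j$. Choose $G_Q$ of
norm one in $L^{p'}L^{q'}$ with $\langle T_Q\psi(H)f,G_Q\rangle\gtrsim\ep$, and
put
\[
f_j=\sum_{Q\text{ in shell }j}\psi(H)T_Q^*G_Q .
\]
The multipliers $m(D)$ are bounded on $L^q$, so the dual form of Lemma
\ref{shell} gives $\|f_j\|^2\lesssim N_j$. By \eqref{TT},
$|\langle f_j,f_k\rangle|\lesssim L^{-\rho_1}N_jN_k$ for $j\ne k$. Therefore
\[
\ep^2N^2\lesssim\Big|\Big\langle f,\sum_jf_j\Big\rangle\Big|^2
\le\Big\|\sum_jf_j\Big\|^2\lesssim N+C_4^{-2}\ep^2N^2 .
\]
For large $C_4$ the last term is absorbed, and $N\lesssim\ep^{-2}$. This proves
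\eqref{count}.

Finally let $s=\min\{p,q\}>2$. The supports of the functions $\chi$ have bounded
overlap, so Minkowski's inequality gives
\[
\|u\|_{L^p(\R;L^q)}^s\lesssim\sum_\chi\sum_I\|\chi u\|_{L^p(I;L^q)}^s .
\]
The terms on the right are bounded by Lemma \ref{shell}. By \eqref{count}, their
sum is $\lesssim\sum_{k\ge1}k\,2^{-k(s-2)}<\infty$. This proves \eqref{red} in
both cases (L) and (H). Tameness of the original $a$ was not used in case (H),
which gives the last assertion of the theorem.
\hfill$\Box$

\section{Proof of Theorem \ref{neg}}\label{proof2}

We use the transversal oscillator of \cite{GVV} with frozen coefficients. Write
$x=(y,z)\in\R^{n-1}\times\R$, and assume that the minimum is at $(0,1)$. Let
$K_0>0$ be the Hessian on the sphere at this point. Let $\varphi$ be the
normalized ground state of $-\frac12\Delta_y+\frac12y\cdot K_0y$, with
eigenvalue $\omega_0>0$. Choose $\zeta\in C_c^\infty(-1,1)$ with $\|\zeta\|=1$,
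and set
\[
R=\frac{2\omega_0}{3\ep},\qquad\ell=R^{2/3},\qquad
f=R^{-(n-1)/4}\ell^{-1/2}\,\varphi\Big(\frac y{\sqrt R}\Big)
\zeta\Big(\frac{z-R}\ell\Big).
\]
On the support of $f$,
\[
\Big|V-E_0-\frac{y\cdot K_0y}{2R^2}\Big|\le C\,\frac{\ell|y|^2+|y|^3}{R^3}.
\]
Consequently
\[
\big\|(H-E_0-\tfrac32\ep)f\big\|\le C\big(\ell^{-2}+\ell R^{-2}+R^{-3/2}\big)
\le CR^{-4/3}.
\]
It follows that $\|f-\one_J(H)f\|\le CR^{-1/3}$, and that
$|\langle e^{-itH}\one_J(H)f,f\rangle|\ge\frac12$ for $|t|\le cR^{4/3}$. Since
$\frac12-\frac1q=\frac2{np}$, we have
$\|f\|_{L^{q'}}\le C(\ell R^{(n-1)/2})^{2/(np)}$. By H\"older's inequality,
\[
\|e^{-itH}\one_J(H)f\|_{L^pL^q}\ge
c\,R^{\frac4{3p}}\big(R^{\frac23+\frac{n-1}2}\big)^{-\frac2{np}}
=c\,R^{\frac{n-1}{3np}} .
\]
As $\|f\|=1$, this is the stated lower bound.
\hfill$\Box$

\end{document}
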